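\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\sss}{{\mathcal S}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}

\newtheorem{thm}{Theorem}
\newtheorem{opr}{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The exact Erd\H os--Ko--Rado theorem for $(-1,0,1)$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $n$ and all $k>\ell$, we find the largest size of a family of vectors from $\{0,\pm1\}^n$ that have $k$ coordinates equal to $+1$ and $\ell$ coordinates equal to $-1$, with no scalar product equal to $-2\ell$. We also describe all extremal families. In particular, a recursion that Frankl and Kupavskii proved for $n\ge 5k^2$ (for $n\ge 2k^3$ if $k=\ell+1$) holds from $n\ge k(k+\ell-1)/\ell$ on, and this threshold is sharp. The result solves a problem of Metsch on flags of finite sets.
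\end{abstract}

An intersection theorem bounds the size of a family in which no two members are as far apart as some rule forbids. Write $[n]:=\{1,\ldots,n\}$. The model result, due to Erd\H os, Ko and Rado \cite{EKR}, says that for $n\ge 2k$ a family of pairwise intersecting $k$-subsets of $[n]$ has at most $\binom{n-1}{k-1}$ members. In geometric language, it gives the largest subset of a layer of the cube $\{0,1\}^n$ that avoids the minimum scalar product.

Questions of this kind for $\{0,\pm1\}$-vectors came from discrete geometry, where Raigorodskii \cite{R} used such vectors to improve bounds obtained by the method of Frankl and Wilson \cite{FW}. Frankl and Kupavskii studied them in a series of papers \cite{FK1,FK2,FK3,FK4}; see also \cite{AN,CK}. The direct analogue of the Erd\H os--Ko--Rado problem fixes the numbers of $+1$'s and $-1$'s and forbids the minimum scalar product. Metsch \cite{M} and Heering \cite{H} studied the same problem in the language of flags.

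When there are at least two $-1$'s, the exact answer was known only for $n$ in a short initial interval. For large $n$ it was known up to an undetermined additive constant. Here we solve the problem for all values of the parameters.

\section{Families without antipodal pairs}

\begin{opr}
Let $\V(n,k,\ell)$ be the set of vectors in $\{0,\pm1\}^n$ with $k$ coordinates equal to $+1$ and $\ell$ coordinates equal to $-1$. Two vectors $\bv,\bw\in\{0,\pm1\}^n$ are {\it antipodal} if $\bv+\bw\in\{0,1\}^n$.
\end{opr}

Denote by $S_+(\bv)$, $S_0(\bv)$, $S_-(\bv)$ the sets of positions in which $\bv$ equals $1$, $0$, $-1$. For $\bv,\bw\in\V(n,k,\ell)$ we have $\langle\bv,\bw\rangle\ge-2\ell$. Equality holds if and only if
\begin{equation}\label{eqanti}
S_-(\bv)\subset S_+(\bw),\qquad S_-(\bw)\subset S_+(\bv),\qquad S_+(\bv)\cap S_+(\bw)=\emptyset,
\end{equation}
that is, if and only if $\bv$ and $\bw$ are antipodal. For $k>\ell$, let $\G(n,k,\ell)$ be the collection of all $\ff\subset\V(n,k,\ell)$ without antipodal pairs, and let $g(n,k,\ell)$ be the largest size of such a family. Families of this size are called {\it extremal}. There are no antipodal pairs if $n<2k$, so we assume $n\ge 2k$.

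To form $\ff(i^+)$, take the vectors of $\ff$ with $v_i=1$ and delete the $i$-th coordinate. The families $\ff(i^0)$, $\ff(i^-)$ and $\ff(i^+,j^-)$ are defined in the same way.

\medskip\noindent{\bf Constructions.} A {\it star} is a family $\sss_i:=\{\bv\in\V(n,k,\ell):v_i=1\}$. An {\it extension} of $\ff'\in\G(n-1,k,\ell)$ is a family $\ff\subset\V(n,k,\ell)$ such that, for some $j$,
$$\ff(j^0)=\ff',\qquad \ff(j^-)=\V(n-1,k,\ell-1),\qquad \ff(j^+)=\emptyset.$$
By \eqref{eqanti}, stars and extensions belong to $\G(n,k,\ell)$.

\medskip
Both constructions are due to Frankl and Kupavskii, who proved the following two theorems.

\begin{thm}[Frankl, Kupavskii \cite{FK1,FK2}]\label{thmold1}
Stars are extremal if $2k\le n\le 3k-\ell$. For $\ell=1$, stars are extremal if $2k\le n\le k^2$, and extensions of extremal families are extremal if $n>k^2$.
\end{thm}

\begin{thm}[Frankl, Kupavskii \cite{FK4}]\label{thmold2}
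If $k>\ell+1$ and $n\ge 5k^2$, or if $k=\ell+1$ and $n\ge 2k^3$, then
\begin{equation}\label{eqrec}
g(n+1,k,\ell)-g(n,k,\ell)=\binom{n}{k+\ell-1}\binom{k+\ell-1}{\ell-1}.
\end{equation}
\end{thm}

They suggested in \cite{FK4} that \eqref{eqrec} should hold for $n\ge (k+\ell)(k+\ell-1)/\ell$. Our main result closes the gap between these two theorems. Put
$$n^*:=k+1+\frac{k(k-1)}{\ell},\qquad n_1:=\lfloor n^*\rfloor.$$

\begin{thm}\label{thmmain1}
Let $k>\ell\ge1$. Then
\begin{align}
g(n,k,\ell)&=\binom{n-1}{k+\ell-1}\binom{k+\ell-1}{\ell}&&\text{for } 2k\le n\le n^*,\label{eqm1}\\
g(n,k,\ell)-g(n-1,k,\ell)&=\binom{n-1}{k+\ell-1}\binom{k+\ell-1}{\ell-1}&&\text{for } n>n^*.\label{eqm2}
\end{align}
Consequently, for all $n\ge n_1$,
\begin{equation}\label{eqm3}
g(n,k,\ell)=\binom{n}{k+\ell}\binom{k+\ell-1}{\ell-1}+\Big(\frac{k}{n_1}-\frac{\ell}{k+\ell}\Big)\binom{n_1}{k+\ell}\binom{k+\ell}{\ell}.
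\end{equation}
\end{thm}

\noindent{\bf Remark.} For $2k\le n\le n^*-1$, formula \eqref{eqm1} shows that the ratio of the left side of \eqref{eqrec} to its right side is $k(k+\ell-1)/(\ell n)$. Since $n^*-1=k(k+\ell-1)/\ell$, the recursion \eqref{eqrec} holds for a given $n\ge2k$ if and only if $n\ge k(k+\ell-1)/\ell$. This confirms the suggestion from \cite{FK4}, with a threshold smaller by $k+\ell-1$. For $k=\ell+1$ the threshold is $2k$, in place of $2k^3$.

\medskip
If $n=2k$, then two vectors are antipodal exactly when their positive supports are complementary. An extremal family therefore picks one $k$-set from each complementary pair and consists of all vectors whose positive support was picked. The next theorem covers all other $n$.

\begin{thm}\label{thmmain2}
Let $k>\ell\ge1$ and $n>2k$. The extremal families in $\G(n,k,\ell)$ are precisely
\begin{itemize}
\item the stars, if $n<n^*$;
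\item the extensions of the extremal families in $\G(n-1,k,\ell)$, if $n>n^*$;
\item the families of both kinds, if $n=n^*$.
\end{itemize}
\end{thm}

\subsection{Flags and $t$-intersecting families}

A {\it flag of type $\{a,b\}$} is a pair $A\subset B\subset[n]$ with $|A|=a$ and $|B|=b$. Two flags are {\it opposite} if, for every set $X$ of the first and every set $Y$ of the second, $X\cap Y=\emptyset$ or $X\cup Y=[n]$. Metsch \cite{M} asked for the largest size of a family of pairwise non-opposite flags of type $\{a,b\}$, and reduced the question to the case $a<n/2<b$, $a+b<n$. He solved it for $a+3b\le 2n$ and for $(a,b)=(1,n-2)$, and Heering \cite{H} solved it for $(a,b)=(1,n-3)$. Metsch also considered the iterated extensions of stars and found the largest among them. Their size is the value in Theorem~\ref{thmmain1}, so our contribution is the upper bound.

The map $\bv\mapsto\big(S_-(\bv),\,[n]\setminus S_+(\bv)\big)$ is a bijection from $\V(n,n-b,a)$ to the flags of type $\{a,b\}$. By \eqref{eqanti}, in the above range it identifies antipodal pairs with opposite pairs. This gives the solution of Metsch's problem.

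\begin{cor}
Let $1\le a<n/2<b$ and $a+b<n$. The largest family of pairwise non-opposite flags of type $\{a,b\}$ has size $g(n,n-b,a)$, given by Theorem~\ref{thmmain1}. The families of this size are given by Theorem~\ref{thmmain2}.
\end{cor}

A second application concerns vectors in $\{0,\pm1\}^n$ with exactly $s$ nonzero coordinates. Let $s>2\ell\ge 2$ and let $n$ be large in terms of $s$. By \cite{FK3}, the largest family of such vectors with all scalar products at least $1-2\ell$ has size
$$g(n,s-\ell,\ell)+\binom ns\sum_{i=0}^{\ell-1}\binom si.$$
Formula \eqref{eqm3} makes this answer explicit.

\section{Proof of Theorem~\ref{thmmain1}}

As in \cite{FK4}, we take a shifted family and compare its vectors that end in $+1$ with those that end in $-1$. The new step is to fix a second coordinate, of the opposite sign. This produces a family in $\G(n-2,k-1,\ell-1)$, whose neighbourhood we can bound exactly by induction on $\ell$. We therefore allow $\ell=0$ in what follows.

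The {\it density} $\mu(\ff)$ of a family $\ff\subset\V(n,k,\ell)$ is $|\ff|/|\V(n,k,\ell)|$. Put
$$\gamma(n,k,\ell):=\frac{g(n,k,\ell)}{|\V(n,k,\ell)|},\qquad d:=k-\ell,$$
\begin{equation}\label{eqdelta}
\Delta(n,k,\ell):=\ell(n-k-1)-k(k-1)=\ell(n-2k-d)-d(d-1).
\end{equation}
For $\ell\ge1$ we have $\Delta(n,k,\ell)=\ell(n-n^*)$. The second form of \eqref{eqdelta} shows that $n^*\ge 2k+1$. It also gives
\begin{equation}\label{eqher}
\Delta(n,k,\ell)\le0,\quad 0\le j\le\ell,\quad m\le n-2j\quad\Longrightarrow\quad \Delta(m,k-j,\ell-j)\le0.
\end{equation}
Indeed, $\Delta(m,k-j,\ell-j)\le(\ell-j)(n-2k-d)-d(d-1)$, and the right side is a linear function of $j$ that is nonpositive at $j=0$ and at $j=\ell$.

\subsection{Shifting}

Let $\tau_{ij}\bv$ be the vector $\bv$ with coordinates $i$ and $j$ exchanged. For $i<j$, the {\it shift} $\sigma_{ij}(\ff)$ is obtained from $\ff$ by replacing $\bv$ with $\tau_{ij}\bv$ whenever $\bv\in\ff$, $v_i<v_j$ and $\tau_{ij}\bv\notin\ff$. The following lemma is from \cite{FK1}; we include the short proof.

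\begin{lem}\label{lemshift}
If $\ff\in\G(n,k,\ell)$, then $\sigma_{ij}(\ff)\in\G(n,k,\ell)$.
\end{lem}
\begin{proof}
Suppose that $\bv,\bw\in\sigma_{ij}(\ff)$ are antipodal. One of them, say $\bv$, is not in $\ff$, so $v_i>v_j$ and $\tau_{ij}\bv\in\ff$. Since $v_i+w_i$ and $v_j+w_j$ differ by at most $1$, we have $w_i\le w_j$. Thus $\bw$ belongs to $\ff$ and was not replaced, which means that $\tau_{ij}\bw\in\ff$. But $\tau_{ij}\bv$ and $\tau_{ij}\bw$ are antipodal, a contradiction.
\end{proof}

A family is {\it shifted} if no shift changes it. A shift preserves the size of $\ff$, and if it changes $\ff$, then it decreases $\sum_{\bv\in\ff}\sum_i iv_i$. So finitely many shifts turn any extremal family into a shifted extremal family.

Write $\by\prec\bx$ if $\by$ is obtained from $\bx$ by a sequence of exchanges, each of which moves the larger of two entries to the left. A shifted family that contains $\bx$ contains every $\by\prec\bx$. The next lemma is essentially the lemma on interlacedness from \cite[Section 2.2]{FK4}.

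\begin{lem}\label{lempair}
Let $\bx\in\{0,\pm1\}^r$ satisfy $\sum_{i\ge s}x_i\ge0$ for all $s\in[r]$. Suppose also that
\begin{itemize}
\item[(i)] $\sum_{i=1}^r x_i=0$, or
\item[(ii)] $|S_+(\bx)\cap[s]|\le s/2$ for all $s\in[r]$.
\end{itemize}
Then some $\by\prec\bx$ is antipodal to $\bx$.
\end{lem}
\begin{proof}
Read $\bx$ from left to right, and pair each $+1$ with the nearest unpaired $-1$ on its left, if there is one. If a $-1$ in position $s$ remained unpaired, then every later $+1$ would be paired with a $-1$ to the right of $s$, giving $\sum_{i\ge s}x_i<0$. So every $-1$ is paired. In case (i), every $+1$ is paired as well.

In case (ii), let $s$ be the position of the $t$-th unpaired $+1$. Every $-1$ in $[s]$ is paired inside $[s]$, and so
$$t=|S_+(\bx)\cap[s]|-|S_-(\bx)\cap[s]|\le|S_0(\bx)\cap[s]|,$$
where the inequality is a restatement of (ii). Hence the $t$-th zero of $\bx$ lies to the left of $s$. Pair it with the $+1$ in position $s$.

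In both cases the pairs are disjoint and cover all nonzero entries. Each consists of a $+1$ and a smaller entry on its left. Exchanging the entries in every pair gives the required $\by$.
\end{proof}

\subsection{Neighbourhoods}

Let $\Gamma(n,k,\ell)$ be the graph on $\V(n,k,\ell)$ whose edges are the antipodal pairs. The symmetric group $S_n$ acts on it by permuting coordinates, and this action is transitive on vertices. For a vertex set $I$, let $N(I)$ be the set of vertices with a neighbour in $I$, and put $N[I]:=I\cup N(I)$.

The next inequality is due to Zhang \cite{Z} and holds in every vertex-transitive graph. Its use here was suggested by T\'oth's work \cite{T} on independent sets in products of graphs.

\begin{lem}\label{lemzhang}
Every independent set $I$ of $\Gamma(n,k,\ell)$ satisfies $|I|\le\gamma(n,k,\ell)\,|N[I]|$.
\end{lem}
\begin{proof}
Let $J$ be a largest independent set and let $\pi\in S_n$. The set $I\cup(\pi J\setminus N[I])$ is independent, so $|I|\le|\pi J\cap N[I]|$. The average of the right side over $\pi$ is $\gamma(n,k,\ell)|N[I]|$.
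\end{proof}

Now let $k>\ell\ge1$ and $n>2k$, and let $\ff\in\G(n,k,\ell)$ be shifted. We use the following notation in the rest of the paper:
$$a:=\mu(\ff(n^-)),\qquad b:=\mu(\ff(n^+)),\qquad \gamma':=\gamma(n-2,k-1,\ell-1),\qquad c:=\frac1{\gamma'}-1.$$
For $i<n$ put $\aaa_i:=\ff(i^+,n^-)$ and $\bb_i:=\ff(i^-,n^+)$. These are vertex sets of $\Gamma(n-2,k-1,\ell-1)$.

\begin{lem}\label{lemkey}
We have $a+cb\le1$. If equality holds, then for every $i<n$ we have $|\bb_i|=\gamma'|N[\bb_i]|$, and $\aaa_i$ is the complement of $N(\bb_i)$.
\end{lem}
\begin{proof}
An edge between $\aaa_i$ and $\bb_i$ would give an antipodal pair in $\ff$, so $\aaa_i\cap N(\bb_i)=\emptyset$. Shiftedness gives $\bb_i\subset\aaa_i$, and hence $\bb_i$ is independent. By Lemma~\ref{lemzhang}, $|N(\bb_i)|\ge c|\bb_i|$. Therefore
\begin{equation}\label{eqlocal}
\mu(\aaa_i)+c\,\mu(\bb_i)\le\mu(\aaa_i)+\mu(N(\bb_i))\le1.
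\end{equation}
Every vector of $\V(n-1,k,\ell-1)$ has exactly $k$ entries $+1$, and every vector of $\V(n-1,k-1,\ell)$ has exactly $\ell\ge1$ entries $-1$. Double counting gives
\begin{equation}\label{eqaver}
a=\frac1{n-1}\sum_{i<n}\mu(\aaa_i),\qquad b=\frac1{n-1}\sum_{i<n}\mu(\bb_i).
\end{equation}
Averaging \eqref{eqlocal} over $i$ proves both statements.
\end{proof}

\subsection{Proof of Theorem~\ref{thmmain1}}\label{secmain}

We prove that, for $k>\ell\ge0$ and $n\ge2k$,
\begin{align}
\gamma(n,k,\ell)&=\frac kn&&\text{if }\Delta(n,k,\ell)\le0,\label{eqI}\\
\gamma(n,k,\ell)&=\frac{n-k-\ell}{n}\,\gamma(n-1,k,\ell)+\frac\ell n&&\text{if }\Delta(n,k,\ell)>0.\label{eqII}
\end{align}
For $\ell\ge1$ these are \eqref{eqm1} and \eqref{eqm2} divided by $|\V(n,k,\ell)|$, and \eqref{eqm3} follows from them by summation.

Stars and extensions give the lower bounds. For the upper bounds we use induction on $\ell$ and, for fixed $k$ and $\ell$, on $n$. If $\ell=0$, then $\Delta\le0$ and \eqref{eqI} is the Erd\H os--Ko--Rado theorem. If $n=2k$, then $\Delta\le0$, and \eqref{eqI} follows from the description of this case in Section~1.

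So let $\ell\ge1$ and $n>2k$, and assume \eqref{eqI} and \eqref{eqII} for all triples with a smaller third parameter. Let $\ff$ be a shifted extremal family and write $\Delta:=\Delta(n,k,\ell)$. We need one lemma for each sign of $\Delta$.

\begin{lem}\label{lemsmall}
If $\Delta\le0$, then $b\le\frac{k-1}{n-1}$.
\end{lem}
\begin{proof}
We have to show that $|\ff(n^+)|\le|\sss_1(n^+)|$. Put $p_t(\bv):=|S_+(\bv)\cap[t]|$. For $\bv\in\V(n,k,\ell)$ with $v_n=1$, let $m(\bv)$ be the largest $m\in\{0,\ldots,n-1\}$ such that
$$\sum_{i>m}v_i=0\qquad\text{or}\qquad m=2p_m(\bv).$$
It exists because $m=0$ satisfies the second condition. Since $p_t(\bv)=k-|\{i>t:v_i=1\}|$, whether $m(\bv)=m$ depends only on the suffix $\bx=(v_{m+1},\ldots,v_n)$. Thus the vectors with $v_n=1$ are partitioned into classes $\cc_\bx$, where $\cc_\bx$ consists of {\it all} vectors of $\V(n,k,\ell)$ that end in $\bx$. It suffices to prove, for each class, that
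\begin{equation}\label{eqclass}
|\ff\cap\cc_\bx|\le|\sss_1\cap\cc_\bx|.
\end{equation}

Fix a class and a vector $\bv$ in it, and let $m=m(\bv)$. Deleting the suffix identifies $\cc_\bx$ with some $\V(m,p,q)$, where $p=p_m(\bv)$. Let $t$ decrease from $n-1$ to $m$. The sum $\sum_{i>t}v_i$ starts at $1$, changes by at most $1$ in each step, and is nonzero for $t>m$. So all suffix sums of $\bx$ are nonnegative. Similarly, $t-2p_t(\bv)$ is positive at $t=n$, changes by $1$ in each step, and is nonzero for $m<t<n$. So it is positive for all $t>m$, and $m\ge2p$.

If $m>2p$, then $\bx$ satisfies condition (i) of Lemma~\ref{lempair}. If $m=2p$, then it satisfies (ii), because
$$2|S_+(\bx)\cap[s]|=2p_{m+s}(\bv)-2p<(m+s)-m=s.$$
In both cases there is $\by\prec\bx$ antipodal to $\bx$. If $m=0$, then shiftedness gives $\ff\cap\cc_\bx=\emptyset$, and \eqref{eqclass} holds.

Let $m>0$ and put $\ff_\bx:=\{\bu:(\bu,\bx)\in\ff\}\subset\V(m,p,q)$. If $\bu,\bu'\in\ff_\bx$, then both $(\bu,\bx)$ and $(\bu',\by)$ lie in $\ff$. Hence $\ff_\bx$ has no antipodal pairs. The inequality \eqref{eqclass} says that $\mu(\ff_\bx)\le p/m$.

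If $m=2p$, then vectors with complementary positive supports are antipodal, and so $\mu(\ff_\bx)\le1/2=p/m$. If $m>2p$, then $\bx$ has $j$ entries $+1$ and $j$ entries $-1$ for some $1\le j\le\ell$. Thus $(p,q)=(k-j,\ell-j)$ and $m\le n-2j$. By \eqref{eqher} we have $\Delta(m,p,q)\le0$, and the induction hypothesis gives $\mu(\ff_\bx)\le p/m$.
\end{proof}

\begin{lem}\label{lemlarge}
If $\Delta>0$, then $\gamma'<\frac{\ell}{k+\ell}$, that is, $c>\frac k\ell$.
\end{lem}
\begin{proof}
Put $k':=k-1$ and $\ell':=\ell-1$. The function $\gamma(m,k',\ell')$ is nonincreasing in $m\ge2k'$, since the density of a family $\mathcal H\subset\V(m+1,k',\ell')$ is the average of the densities of the families $\mathcal H(i^0)$. So we may assume that $n$ is the smallest integer with $\Delta>0$, namely $n=n_1+1\ge2k+2$.

Put $m:=n-2$ and $\Delta':=\Delta(m,k',\ell')$. Since $\Delta(n-1,k,\ell)\le0$, the implication \eqref{eqher} and the induction hypothesis give $\gamma(m-1,k',\ell')=k'/(m-1)$. If $\Delta'\le0$, then $m\gamma'=k'$ by \eqref{eqI}. If $\Delta'>0$, then by \eqref{eqII}
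$$m\gamma'=(m-k'-\ell')\frac{k'}{m-1}+\ell'=k'+\frac{\Delta'}{m-1}.$$
By \eqref{eqdelta} and $\Delta>0$, we have $n-2k-d>0$ and $\Delta'=\Delta-(n-2k-d)<\Delta$. Also $m-1\ge2k-1\ge k+\ell$. In both cases we obtain
$$m\gamma'<k-1+\frac{\Delta}{k+\ell}=\frac{\ell m}{k+\ell}.\qedhere$$
\end{proof}

We now complete the induction step. Split $\ff$ according to the last coordinate and apply Lemma~\ref{lemkey}:
\begin{align}
n\mu(\ff)&=(n-k-\ell)\,\mu(\ff(n^0))+\ell a+kb\notag\\
&\le(n-k-\ell)\,\gamma(n-1,k,\ell)+\ell+(k-\ell c)\,b.\label{eqfinal}
\end{align}

If $\Delta>0$, then $k-\ell c<0$ by Lemma~\ref{lemlarge}, and \eqref{eqII} follows.

If $\Delta\le0$, then \eqref{eqher} and the induction hypothesis give $\gamma(n-1,k,\ell)=\frac{k}{n-1}$ and $\gamma'=\frac{k-1}{n-2}$. Hence $c=\frac{n-k-1}{k-1}$ and $k-\ell c=\frac{-\Delta}{k-1}\ge0$. Using Lemma~\ref{lemsmall} and the identity $\Delta=\ell(n-1)-k(k+\ell-1)$, we get
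$$n\mu(\ff)\le\frac{k(n-k-\ell)}{n-1}+\ell-\frac{\Delta}{n-1}=\frac{k(n-k-\ell)+k(k+\ell-1)}{n-1}=k.$$
This is \eqref{eqI}, and the theorem is proved.\qed

\section{Proof of Theorem~\ref{thmmain2}}

We first record two properties of the graph $\Gamma(n,k,\ell)$. By \eqref{eqanti}, the neighbours $\bw$ of a vertex $\bv$ are obtained by putting $-1$ in any $\ell$ positions of $S_+(\bv)$, and $+1$ in all positions of $S_-(\bv)$ and in any $d$ positions of $S_0(\bv)$. If $\ell\ge1$, $v_j=1$ and $v_i\ne1$, then we can arrange that $w_j=-1$ and $w_i=1$. So for $\ell\ge1$ and $\ff\in\G(n,k,\ell)$,
\begin{equation}\label{eqforce}
\ff(i^+,j^-)=\V(n-2,k-1,\ell-1)\quad\Longrightarrow\quad v_i=1\text{ for all }\bv\in\ff\text{ with }v_j=1.
\end{equation}

The second property is the case of equality in Lemma~\ref{lemzhang}. Its proof adapts an argument of Zhang \cite{Z}.

\begin{lem}\label{lemprim}
Let $k>\ell\ge0$, $n>2k$ and $\gamma=\gamma(n,k,\ell)$. Then $\Gamma(n,k,\ell)$ is connected. If $I$ is a nonempty independent set with $|I|=\gamma|N[I]|$, then $\mu(I)=\gamma$.
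\end{lem}
\begin{proof}
Let $v_i=0$ and $v_j\ne0$. We have $d\ge1$ and $|S_0(\bv)|\ge d+1$. So $\bv$ has a neighbour $\bw$ with $w_i=w_j=0$ if $v_j=1$, and one with $w_i=w_j=1$ if $v_j=-1$. This $\bw$ is also a neighbour of $\tau_{ij}\bv$. Exchanges of a zero with a nonzero entry lead from any vertex to any other, so the graph is connected.

Write $V:=\V(n,k,\ell)$ and $\delta(I):=\gamma|N[I]|-|I|$. By Lemma~\ref{lemzhang}, $\delta$ is nonnegative on independent sets. Suppose that there is a nonempty independent set $I$ with $\delta(I)=0$ and $R:=V\setminus N[I]\ne\emptyset$, and choose one with $|R|$ smallest. For $\pi\in S_n$, the set $I_\pi:=I\cup(\pi I\cap R)$ is independent, and
$$N[I_\pi]\subset N[I]\cup(\pi N[I]\cap R).$$
Therefore
$$0\le\delta(I_\pi)\le\gamma\,|\pi N[I]\cap R|-|\pi I\cap R|.$$
The average of the right side over $\pi$ is $\delta(I)|R|/|V|=0$. So for every $\pi$ we have $\delta(I_\pi)=0$, and the inclusion above is an equality, that is, $V\setminus N[I_\pi]=R\cap\pi R$. By the choice of $I$, either $R\cap\pi R=\emptyset$ or $\pi R=R$.

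The set $R$ contains an edge $\bu\bu'$, since otherwise $I\cup R$ would be an independent set of size $\gamma|N[I]|+|R|>\gamma|V|$. In every ordered antipodal pair, the numbers of positions with entries $(1,-1)$, $(-1,1)$, $(1,0)$, $(0,1)$, $(0,0)$ are $\ell$, $\ell$, $d$, $d$, $n-2k$. Hence $S_n$ is transitive on such pairs. Given $\bv\in R$ and a neighbour $\bw$ of $\bv$, choose $\pi$ with $\pi\bu=\bv$ and $\pi\bu'=\bw$. Then $\bv\in R\cap\pi R$, so $\pi R=R$ and $\bw\in R$. By connectivity $R=V$, which contradicts $I\ne\emptyset$.
\end{proof}

From now on $k>\ell\ge1$ and $n>2k$. Call an extremal family $\ff$ {\it standard} if $\ff=\sss_h$ or $\ff(h^+)=\emptyset$ for some $h$. In the second case, $\ff$ is contained in an extension of $\ff(h^0)$. By extremality, $\ff$ equals this extension and $\ff(h^0)$ is extremal.

\begin{lem}\label{lemstand}
Every shifted extremal family $\ff$ is standard.
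\end{lem}
\begin{proof}
If $b=0$, then $\ff(n^+)=\emptyset$, so assume that $b>0$. Were $\Delta$ positive, \eqref{eqfinal} and Lemma~\ref{lemlarge} would give $\mu(\ff)<\gamma(n,k,\ell)$. So $\Delta\le0$ and $\gamma'=\frac{k-1}{n-2}$. Since $\mu(\ff)=k/n$, equality holds in \eqref{eqfinal}, and hence in Lemma~\ref{lemkey}. Apply Lemma~\ref{lemprim} to $\Gamma(n-2,k-1,\ell-1)$. It shows that each $\bb_i$ is empty or has density $\gamma'$.

Let $T:=\{i<n:\bb_i=\emptyset\}$. By \eqref{eqaver},
$$b=\frac{n-1-|T|}{n-1}\cdot\frac{k-1}{n-2}.$$
We have $b>0$, so $T\ne[n-1]$, and Lemma~\ref{lemsmall} gives $T\ne\emptyset$. For $t\in T$, the equality case of Lemma~\ref{lemkey} gives $\aaa_t=\V(n-2,k-1,\ell-1)$. By \eqref{eqforce}, every vector of $\ff$ with $v_n=1$ equals $1$ on all of $T$. For $i\in[n-1]\setminus T$, the family $\bb_i$ has the density of a star, so its vectors cannot share two positions of $+1$'s. Hence $T=\{t\}$ is a single element, and $b=\frac{k-1}{n-1}$.

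It follows that $\ff$ contains all vectors with $v_t=v_n=1$. As $k\ge2$, any other vector of $\sss_t$ arises from one of these by moving the last $+1$ to the left. Shiftedness gives $\sss_t\subset\ff$, and the two families have the same size.
\end{proof}

\begin{lem}\label{lemundo}
If $\ff$ is extremal and $\ff':=\sigma_{ij}(\ff)$ is standard, then $\ff$ is standard.
\end{lem}
\begin{proof}
The families $\ff$ and $\ff'$ have equally many members in each set $\{\bv,\tau_{ij}\bv\}$. Let $\ff'=\sss_h$ or $\ff'(h^+)=\emptyset$. If $h\notin\{i,j\}$, then $\ff$ has the same property.

Let $h\in\{i,j\}$. In either case $\ff'$, and hence $\ff$, contains exactly one of $\bv$ and $\tau_{ij}\bv$ whenever $\{v_i,v_j\}=\{1,-1\}$. So $\ff(i^+,j^-)$ and $\ff(i^-,j^+)$ partition the vertex set of $\Gamma(n-2,k-1,\ell-1)$. No edge joins them, so by Lemma~\ref{lemprim} one of them is the whole vertex set. The rest of the argument is symmetric in $i$ and $j$, so assume that it is $\ff(i^+,j^-)$. By \eqref{eqforce}, $v_j=1$ implies $v_i=1$ for $\bv\in\ff$.

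If $\ff'=\sss_h$, then each $\bv\in\ff$ has $v_i=1$ or $v_j=1$. Thus $\ff\subset\sss_i$, and $\ff=\sss_i$ by extremality. If $\ff'(h^+)=\emptyset$, then no $\bv\in\ff$ has $v_i=v_j=1$, and thus $\ff(j^+)=\emptyset$.
\end{proof}

By Lemmas~\ref{lemshift}, \ref{lemstand} and \ref{lemundo}, every extremal family is a star or an extension of an extremal family. It remains to compare the two. A star has density $k/n$. An extension of an extremal family has density
$$\frac{n-k-\ell}{n}\,\gamma(n-1,k,\ell)+\frac\ell n\ \ge\ \frac{n-k-\ell}{n}\cdot\frac{k}{n-1}+\frac\ell n=\frac kn+\frac{\ell(n-n^*)}{n(n-1)},$$
with equality if $n\le n^*$. So stars are larger for $n<n^*$, extensions are larger for $n>n^*$, and the sizes agree for $n=n^*$. This proves the theorem.\qed

\end{document}
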